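# Sonic Transition Waves, Remote Nucleation, and Domain Wall Widths in Tristable Lattices with Dry Friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive predictive laws for transition waves in a tristable magnetoelastic lattice with inertia, intersite viscosity, and dry friction. The known scaling law links the wave velocity to the dissipated power but determines neither. We prove that all three types of transition waves advance by $\sqrt{k/m}+O(1)$ cells per unit time, where $k$ is the spring stiffness, $m$ is the mass, and the error is bounded uniformly in $k$. For stiff springs, we prove that the waves exist below an explicit friction threshold and that their width grows as $k^{1/4}$. We then determine the outcome of a collision on any bounded time interval. This gives a necessary and sufficient condition for remote nucleation that requires no simulated input. Finally, we show that the width of a stationary domain wall grows as $k^{1/2}$, and we find the exact range of its prefactor.

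## I. Introduction

A lattice of multistable elements can change phase through a moving front, called a transition wave, which is fed by the energy that each element releases as it switches. Mechanical metamaterials use such fronts to send signals through dissipative media [1,2] and to create domain walls [3].

Ray, Anand, Dabade, and Chaunsali [4] built a magnetoelastic chain with three stable phases and observed $1\to2$, $2\to3$, and $1\to3$ waves. Collisions either nucleated the third phase or left a stationary wall. They also verified a scaling law, of the kind introduced in Ref. [5], between velocity and dissipated power. That law requires the wave profile as input, and their nucleation test requires a kinetic energy taken from simulation.

Velocity laws for inertial lattices are known for piecewise linear forces [6–8], and otherwise mainly through numerical or reduced models [9–11]. For smooth forces, Ref. [12] treats the strongly damped regime, where a comparison principle holds. The closest work on collisions comes from cosmology. Giblin *et al.* [13] found that ultrarelativistic kinks superpose during impact, and that a new vacuum forms if the sum lands in its basin (see also Ref. [14]). Jinno, Konstandin, and Takimoto [15] proposed, and tested numerically, a radial equation for the subsequent motion. These studies concern conservative continuum fields, with a high impact speed as an assumption.

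Three questions therefore remain for the lattice of Ref. [4]: (1) What fixes the velocity and width of a wave? (2) Can nucleation be predicted from the design alone? (3) What fixes the width of a stationary wall?

In this work, we answer these questions for stiff springs, starting from the full discrete model with both damping terms. The central result is that dry friction forces the waves to travel at nearly the sound speed. By contrast, a continuum front with onsite viscous damping travels at a damping-dependent fraction of that speed [16]. We then use this result to prove a frictional lattice version of the collision picture of Refs. [13,15], with no assumption on the impact speed.

## II. Modeling

### A. Nonlinear onsite potential

We allow any real analytic potential $E$ for which $E$, $E'$, and $E''$ are bounded. The example of Ref. [4] is

$$
E(u)=\Gamma\sum_{j=1}^3\frac{(u-a_j)^2-2d_j^2}{[(u-a_j)^2+d_j^2]^{5/2}},\tag{1}
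$$

with $(a_1,a_2,a_3)=(-20,0,20)$ mm and $\Gamma=11.11$ J mm³. The asymmetric design has $(d_1,d_2,d_3)=(18,15.3,10.4)$ mm. Its minima $p_1,p_2,p_3$ lie at $-19.1$, $-0.4$, and $20.0$ mm, with energies $-3.78$, $-6.06$, and $-19.8$ mJ. Such numbers are rounded evaluations of Eq. (1), and the general proofs do not use them.

Let $c_2$ be the friction force. We call $u$ a *rest state* if $|E'(u)|\le c_2$, and we denote by $I_j$ the maximal interval of rest states containing $p_j$. We also use the tilted potential

$$
W(u)=E(u)+c_2u.\tag{2}
$$

### B. Equations of motion

With $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$, the model is

$$
m\ddot u_n-k\Delta u_n-c_1\Delta\dot u_n+E'(u_n)+c_2\sigma_n=0,\qquad \sigma_n\in\operatorname{Sgn}\dot u_n.\tag{3}
$$

Here $\operatorname{Sgn}$ is the sign function with $\operatorname{Sgn}0=[-1,1]$, which allows sticking. The scalar problem $m\dot v+c_2\operatorname{Sgn}v\ni F$ has a unique solution, and the map $F\mapsto v$ is Lipschitz from $L^1$ to $L^\infty$ [17]. Picard iteration then gives unique global solutions of Eq. (3), depending continuously on bounded initial data.

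We fix the units, the potential, and $m,c_1,c_2>0$, and we vary $k$. Constants $C$ do not depend on $k$. We set $G=\sup|E'|+c_2$ and $V=(\sup E-\inf E)/c_2$.

### C. Scaling law for transition waves

A transition wave is a nonconstant solution $u_n(t)=U(t-nT)$, where $T=l/\nu>0$, $l$ is the cell length, and $\nu$ is the velocity. The profile runs from a local minimum $U(-\infty)=p$ of $E$ to a limit $U(+\infty)=q$, and $v=U'$ vanishes at $\pm\infty$. It need not be monotone. Writing $\Delta_Tf=f(\cdot+T)-2f+f(\cdot-T)$, we have

$$
-mU''+k\Delta_TU+c_1\Delta_Tv=g,\qquad g=E'(U)+c_2\sigma,\qquad |g|\le G.\tag{4}
$$

Averaging over a unit interval as $t\to\infty$ shows that $q$ is a rest state. Moreover, $v\Delta_TU=B'$, where

$$
B(t)=\iint_{s<t<s'<s+T}v(s)v(s')\,ds\,ds'.\tag{5}
$$

We multiply Eq. (4) by $v$ and integrate. All boundary terms vanish, so

$$
E(p)-E(q)=c_2\int|v|\,dt+c_1\int[v(t+T)-v(t)]^2dt.\tag{6}
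$$

This is the law of Refs. [4,5] in exact form, since the right-hand side is $T$ times the mean dissipated power $\langle P_d\rangle$.

The last integral is positive because $v$ is not periodic. In particular $q\ne p$, and after a reflection we may take $q>p$. Let $b=\int\max(-v,0)\,dt$ be the distance that a cell travels backward. Then $\|v\|_1=q-p+2b$, and Eq. (6) gives

$$
\|v\|_1\le V,\qquad W(p)-W(q)>2c_2b,\qquad p-b\le U\le q+b.\tag{7}
$$

Next, we introduce the kernels $\Lambda(t)=(T-|t|)_+/T^2$ and $P(t)=(T-|t|)_+^3/(6T^4)$, with integrals $1$ and $1/12$. They satisfy $\Delta_Tf=T^2\Lambda*f''$ and $\Lambda*f-f=T^2P*f''$. With $\kappa=kT^2$ and $A=\kappa-m$, Eq. (4) becomes, exactly and in the sense of distributions,

$$
AU''+\kappa T^2P*U''''+c_1T^2\Lambda*U'''=g.\tag{8}
$$

The wave is subsonic if $A>0$ and supersonic if $A<0$.

## III. Results and Discussions

We consider in turn (A) the velocity, (B) the formation and width of the waves, (C) nucleation, and (D) stationary domain walls.

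### A. Velocity of transition waves

We exclude excursions into a deeper well on the wrong side of $p$ by assuming:

**(H1)** $E(U(t))\ge E(p)$ whenever $U(t)<p$.

This holds automatically for the $1\to2$, $2\to3$, and $1\to3$ waves of the asymmetric design.

**Velocity law.** *There is a constant $C$ such that, for every $k>0$, every transition wave that leaves $p$ and satisfies (H1) obeys*

$$
\left|\frac{\nu}{l}-\sqrt{\frac km}\right|\le C.\tag{9}
$$

*Consequently, $\langle P_d\rangle=[E(p)-E(q)]\sqrt{k/m}+O(1)$.*

We first treat bounded $k$. Since $\|\Lambda'\|_1=2/T$, Eq. (4) implies

$$
(m-\kappa-2c_1T)\|U''\|_\infty\le G.\tag{10}
$$

The force $F=k\Delta_TU+c_1\Delta_Tv-E'(U)$ tends to zero as $t\to-\infty$, and $(mv^2/2)'=Fv-c_2|v|$. Hence $U\equiv p$ until $|F|$ first reaches $c_2$, say at $t=0$. At that instant,

$$
c_2=|k(U(T)-p)+c_1v(T)|\le(\kappa/2+c_1T)\|U''\|_\infty .
$$

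Together with Eq. (10), this gives

$$
kT^2+2c_1T\ge\frac{2mc_2}{G+2c_2},\tag{11}
$$

so $1/T$ is bounded when $k$ is bounded.

For large $k$, Eq. (9) follows from $|A|\le Ck^{-1/2}$, because $1/T=\sqrt{k/(m+A)}$. Suppose instead that $k\to\infty$ and $|A|\sqrt k\to\infty$ along a sequence of waves. Put $\varepsilon=\sqrt{|A|}$. Using $T^2=\kappa/k$ and $\kappa\le m+\varepsilon^2$, we find

$$
\frac{\kappa T^2}{\varepsilon^4}\to0,\qquad\frac T\varepsilon\to0,\qquad\frac T{\varepsilon^2}\to0,\qquad\frac{T^2}{\varepsilon^3}\to0.\tag{12}
$$

We may assume that $A$ has a fixed sign.

*Supersonic waves.* Equation (10) gives $\|U''\|_\infty\le2G/\varepsilon^2$. Since $v^2\le2V\|U''\|_\infty$, we have $|v|\le C_0/\varepsilon$ with $C_0=2\sqrt{GV}$. Define

$$
S(t)=\int_{-\infty}^tgv=E(U(t))-E(p)+c_2\int_{-\infty}^t|v|.
$$

Choose $\delta>0$ with $E\ge E(p)$ on $[p-\delta,p+\delta]$. Since $E(q)<E(p)$, there is a first time $t_*$ at which $|U-p|=\delta$. We have $S\ge0$ before $t_*$, $S(t_*)\ge c_2\delta$, and $|S'|\le GC_0/\varepsilon$. For $\lambda=R/\varepsilon$ with fixed $R>GC_0/(c_2\delta)$, it follows that

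$$
\int e^{-\lambda t}S\,dt\ge\frac{e^{-\lambda t_*}}{\lambda}\left(c_2\delta-\frac{GC_0}{R}\right)>0.
$$

On the other hand, $B\le\frac12T^2\Lambda*v^2$ and $v\Delta_Tv\le\frac12\Delta_T(v^2)$. We multiply Eq. (4) by $e^{-\lambda t}v$, which vanishes for $t<0$, and integrate by parts to obtain

$$
\int e^{-\lambda t}S\,dt\le\left[\frac A2+\left(\frac\kappa2+\frac{c_1}\lambda\right)(\cosh\lambda T-1)\right]\int e^{-\lambda t}v^2dt.\tag{13}
$$

By Eq. (12), the bracket equals $-\varepsilon^2(\frac12+o(1))$. This is a contradiction.

*Subsonic waves.* Let $\beta$ be the leftmost minimizer of $W$ on $[p,q]$. Since $W(q)<W(p)$ and $W'(q)\ge0$, we have $\beta>p$ and $W'(\beta)=0$. By analyticity, $\beta$ is constant along a subsequence, and $W'<0$ on some interval $(\beta_0,\beta)$ with $\beta_0>p$. This interval contains no rest state.

We have $W>W(\beta)$ on $[p,\beta)$. For a value $u<p$ taken by $U$, (H1) and Eq. (7) give

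$$
W(u)\ge W(p)-c_2b\ge\tfrac12[W(p)+W(\beta)]>W(\beta).\tag{14}
$$

We now center the wave. Fix $\beta_0<\beta'<\beta''<\beta$, and record the successive times at which $U$ reaches $\beta''$, then $\beta'$, then $\beta''$, and so on. Their number is odd and, by Eq. (7), bounded. Along a subsequence, they form clusters of diameter $O(\varepsilon)$ whose separations divided by $\varepsilon$ diverge. At least one cluster has a net upward passage. We choose $t_k$ in it and set $Y_k(s)=U(t_k+\varepsilon s)$.

By Helly's theorem, a subsequence converges pointwise to a function $Y$ of bounded variation. Its limits satisfy $Y(-\infty)\le\beta''$ and $Y(+\infty)\ge\beta'$. Equations (8) and (12) give

$$
Y''=E'(Y)+c_2\bar\sigma\le W'(Y),\qquad|\bar\sigma|\le1,\tag{15}
$$

where $\bar\sigma$ is a weak limit and we take the $C^1$ representative of $Y$. Thus $Y'(\pm\infty)=0$, and $Y(\pm\infty)$ are rest states. Therefore $Y(-\infty)\le\beta_0$ and $Y(+\infty)\ge\beta$.

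Let $s_1\le+\infty$ be the first time at which $Y=\beta$. Since $Y$ is strictly concave while it lies in $(\beta_0,\beta)$, we have $Y'>0$ just before $s_1$. Let $(s_0,s_1)$ be the maximal interval with $Y'>0$. Then $Y'(s_0)=0$, also when $s_0=-\infty$. Multiplying Eq. (15) by $Y'$ gives

$$
0\le\tfrac12Y'(s_1)^2\le W(\beta)-W(Y(s_0)).
$$

The right-hand side is negative by the choice of $\beta$ and Eq. (14). This contradiction completes the proof of Eq. (9).

The three types of waves thus share the same leading velocity, however different their energy release. The potential and the damping affect only the bounded correction.

### B. Formation and width of transition waves

We now consider waves that stop in the first well permitted by Eq. (7). Precisely, we assume that there are $k$-independent levels $p<\beta_0<\beta<\beta^+<\bar q$ with the following properties.

**(H2)**

- $W>W(p)$ on $(p,\beta_0]$, and $W'<0$ on $(\beta_0,\beta)$.
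- $I=[\beta,\beta^+]$ is a maximal interval of rest states, and $E''>0$ on $I$.
- $W'\ge0$ on $[\beta^+,\bar q]$, and $W>\sup_{u\le\beta_0}W(u)$ at every rest state in $(\beta^+,\bar q]$.

We call a wave *simple* if it satisfies (H1), ends in $I$, and obeys $U\le\bar q$. By Eq. (7), a wave from $p$ into $I$ can exist only if

$$
D=W(p)-W(\beta)>0.\tag{16}
$$

This necessary condition holds for all $k$. For stiff springs it is also sufficient (Supplementary Material, Section III).

**Existence.** *Let $D>0$ and $b_0=D/(2c_2)$. Suppose that (H2) holds with $\bar q=\beta^++b_0$, and that $E\ge E(p)$ on $[p-b_0,p]$. Then a wave from $p$ into $I$ exists for all sufficiently large $k$, and every such wave is simple.*

The friction values fitted in Ref. [4] are $0.11$, $0.13$, and $0.2$ N for the $1\to2$, $2\to3$, and $1\to3$ waves. The asymmetric design meets the hypotheses in each case.

For the $1\to2$ wave, $I_2\approx[-1.2,0.4]$ mm, $D\approx0.26$ mJ, and $b_0\approx1.2$ mm, while the next rest state lies at $7.8$ mm. Condition (16) reads $c_2<0.125$ N, so at $c_2=0.2$ N a wave leaving *Phase 1* cannot stop in *Phase 2*. For the two waves that end in *Phase 3*, the rest states beyond $I_3$ have $W>0$, whereas $\sup_{u\le\beta_0}W<0$.

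The shape of the waves follows from Eq. (9) (Supplementary Material, Section I).

**Width law.** *Every sequence of simple waves with $k\to\infty$ has a subsequence along which $A/T\to\alpha$ and, for suitable $t_k$, the profiles $Y_k(s)=U(t_k+\sqrt T\,s)$ converge uniformly, with $Y_k'\to Y'$ in $L^1(\mathbb R)$. The limit joins $p$ to a point of $I$ and satisfies*

$$
\frac m{12}Y''''+\alpha Y''-E'(Y)\in c_2\operatorname{Sgn}Y'.\tag{17}
$$

*For small fixed $\delta>0$ and large $k$, the number of cells with $p+\delta\le u_n\le q-\delta$ lies between $C^{-1}k^{1/4}$ and $Ck^{1/4}$.*

Along this subsequence, $\nu/l=\sqrt{k/m}-\alpha/(2m)+o(1)$. Fourth-order equations are familiar as quasicontinuum approximations [7], and here one arises as an exact limit. The fourth derivative, which is dropped in the width estimate of Ref. [4], remains of leading order however stiff the springs are.

### C. Nucleation

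Consider a sequence $k\to\infty$ and two simple waves $U_L,U_R$ leaving the same state $p$. Each may be directed toward larger or smaller $u$. Passing to a subsequence, we let their final states converge to $q_L,q_R$. We place the time origin of each profile within $o(1)$ of its first passage through its midpoint. For any fixed $t_0>0$, we solve Eq. (3) on the infinite chain, starting at $t=-t_0$ from the displacements and velocities of

$$
u_n^{\rm in}(t)=U_L(t-nT_L)+U_R(t+nT_R)-p.
$$

Let $\phi$ be the solution of

$$
m\left(\phi''+\frac{\phi'}\tau\right)+E'(\phi)+c_2\operatorname{Sgn}\phi'\ni0,\qquad\phi(0)=u_*=q_L+q_R-p,\qquad\phi'(0)=0.\tag{18}
$$

This is the equation of Ref. [15] with friction added. Set $x_n=n\sqrt{m/k}$. Define $\psi(x,t)=\phi(\sqrt{t^2-x^2})-u_*$ for $t>|x|$, and $\psi=0$ elsewhere. We prove the following in Supplementary Material, Section IV.

**Collision law.** *For all $X,t_1>0$,*

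$$
\max_{|x_n|\le X,\ -t_0\le t\le t_1}\left|u_n(t)-u_n^{\rm in}(t)-\psi(x_n,t)\right|\to0\qquad(k\to\infty).\tag{19}
$$

Between the outgoing fronts, the lattice therefore follows $\phi(\sqrt{t^2-x_n^2})$. Equation (18) gives

$$
\frac d{d\tau}\left[\frac m2\phi'^2+E(\phi)\right]=-\frac{m\phi'^2}\tau-c_2|\phi'|.
$$

Hence $E(\phi)\le E(u_*)$, the variation of $\phi$ is finite, and $\phi$ tends to a rest state $\phi_\infty$. We say that the collision *nucleates Phase 3* if $\phi_\infty\in I_3$. The limit $k\to\infty$ is thus taken before $t\to\infty$.

For two $1\to2$ waves, let $(\gamma,\gamma')$ be the basin of the third well, in the following sense. We have $E'\ge-c_2$ from $I_2$ up to $\gamma$, we have $E<E(\gamma)=E(\gamma')$ on $(\gamma,\gamma')$, and the rest states in $(\gamma,\gamma')$ are exactly those of $I_3$.

If $\gamma<u_*<\gamma'$, the energy inequality confines $\phi$ to this basin, so $\phi_\infty\in I_3$. If $u_*\le\gamma$, there are two cases. Either $u_*$ is a rest state and $\phi$ is constant, or $E'(u_*)>c_2$ and the energy inequality gives $\phi\le u_*$. Thus, provided $u_*<\gamma'$,

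$$
\text{Phase 3 nucleates}\iff q_L+q_R-p_1>\gamma.\tag{20}
$$

The position of the barrier decides the outcome, and its height does not appear. For the asymmetric design with $c_2=0.11$ N, we have $\gamma\approx8.8$ mm and $\gamma'\approx28$ mm. Since $q_L,q_R\in I_2$, the value $u_*$ lies between about $16.7$ and $20.0$ mm. Every such collision therefore nucleates *Phase 3* in the stiff limit, whatever the values of $m$ and $c_1$.

The same criterion governs a free boundary. A chain ending freely at $n=0$ is one half of a solution with $u_n=u_{1-n}$. Taking $U_R(t)=U_L(t-T)$ shows that a $1\to2$ wave leaves *Phase 3* behind its reflection exactly when $2q-p_1>\gamma$, under the same proviso.

Steady spreading of the nucleus requires, in addition, the balance (6). For $d_3=14.4$ mm, the energy drop from *Phase 2* to *Phase 3* is about $1.0$ mJ, while friction costs about $2$ to $4$ mJ for the fitted values of $c_2$. No $2\to3$ wave then exists for any $k$, $m$, or $c_1$. For $d_3=12.4$ mm the drop is $5.4$ mJ, and this obstruction is absent. This agrees with the arrested and spreading nuclei in Fig. 7 of Ref. [4].

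### D. Stationary domain wall

Now let $E$ be even, and let (H2) and Eq. (16) hold with $p=0$ and $I=I_3=-I_1$. For simple $2\to1$ and $2\to3$ waves that are mirror images, we have $u_*=0$ and $\psi=0$. By Eq. (19), *Phase 2* reopens between two receding fronts. In a stiff lattice, a stationary wall is therefore not formed at the first impact.

A finite clamped chain nevertheless converges to a static configuration, because its energy bounds $c_2\sum_n\int|\dot u_n|\,dt$. We call a stretch of a static configuration a *wall* if the displacement rises monotonically from a local minimum in $I_1$ to a local maximum in $I_3$. On an infinite chain, these extrema may be limits.

As in Ref. [4], we measure the width by the number $N_z$ of wall cells with $|u_n|\le z$, where $0<z<\beta$. Define

$$
\begin{aligned}
Q_-(u)&=E(u)-E(\beta)-c_2(\beta-|u|),\\
Q_+(u)&=E(u)-E(\beta^+)+c_2(\beta^+-|u|).
\end{aligned}\tag{21}
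$$

Our assumptions give $0<Q_-<Q_+$ on $[-z,z]$. We prove the following in Supplementary Material, Section II.

**Wall law.** *For large $k$, every wall satisfies*

$$
\sqrt k\int_{-z}^z\frac{du}{\sqrt{2Q_+}}-C\le N_z\le\sqrt k\int_{-z}^z\frac{du}{\sqrt{2Q_-}}+C.\tag{22}
$$

*Neither coefficient of $\sqrt k$ can be improved.*

Friction thus permits a whole band of widths. A wall is also wider than a simple wave by a factor of order $k^{1/4}$. The correlation between the two widths reported in Ref. [4] at fixed $k$ therefore cannot be a proportionality independent of stiffness.

## IV. Conclusion

We have replaced the energy scaling law of the tristable magnetoelastic lattice with a velocity law that requires no knowledge of the profile. For stiff springs, we have also proved the existence of all three waves, found their width, obtained a criterion for nucleation, and determined the sharp range of wall widths.

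These predictions become precise as $k\to\infty$. We have not estimated the stiffness required, and we do not claim that the ten-cell prototype of Ref. [4] lies in this regime. The collision law covers arbitrary bounded time intervals, but not $t\to\infty$ at fixed $k$. That limit remains open, as do the uniqueness and stability of the waves and the selection of a width within Eq. (22).

# Supplementary Material

## I. Calculation of the limiting profile

For large $k$, Eq. (9) gives $\kappa\to m$ and $|A|\le CT$. Fix an even Schwartz function $\rho$ whose Fourier transform has compact support and equals $1$ on $[-1,1]$. Put $\rho_r(t)=\rho(t/r)/r$. We first show that, for a small fixed $r_0$,

$$
\|v-\rho_r*v\|_\infty\le Cr^3/T^2\qquad\text{whenever }T\le r\le r_0\sqrt T.\tag{S1}
$$

Equation (4) reads $\hat g=-i\omega M\hat v$, where

$$
M(\omega)=m-(\kappa+i\omega c_1T^2)\left(\frac{\sin(\omega T/2)}{\omega T/2}\right)^2.
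$$

For $|\omega|\ge1/r$, we have $\omega^2T^2\ge T/r_0^2$, which dominates $|A|$ when $r_0$ is small. On this range,

$$
\operatorname{Re}M\ge C^{-1}\min(1,\omega^2T^2),\qquad|\omega M'|\le C\min(1,\omega^2T^2).
$$

Thus $v-\rho_r*v=K*g$, where $\hat K=[1-\hat\rho(r\omega)]/(-i\omega M)$. This multiplier vanishes for $|\omega|\le1/r$ and satisfies

$$
|\hat K|+|\omega\hat K'|\le C\left(T^{-2}|\omega|^{-3}+|\omega|^{-1}\right).
$$

Since $r\ge T$, we obtain $\|\hat K\|_2\le Cr^{5/2}/T^2$ and $\|\hat K'\|_2\le Cr^{7/2}/T^2$. The Cauchy–Schwarz inequality and Plancherel's theorem give

$$
\|K\|_1\le C\left(r^{1/2}\|\hat K\|_2+r^{-1/2}\|\hat K'\|_2\right)\le Cr^3/T^2.
$$

As $|g|\le G$, this proves Eq. (S1).

We now center the wave by the cluster construction of Section III A of the main text, with $\varepsilon=\sqrt T$. Taking $r=\theta\sqrt T$ in Eq. (S1) gives $\|Y_k'-\rho_\theta*Y_k'\|_\infty\le C\theta^3$. For fixed $\theta$, the functions $\rho_\theta*Y_k'$ are bounded in $C^1$, because $\|Y_k'\|_1\le V$. Hence $Y_k'$ is uniformly bounded, and a subsequence of $Y_k$ converges in $C^1_{\rm loc}$ to some $Y$. We may also assume that $A/T\to\alpha$ and that the final states converge to some $q\in I$.

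In these variables, Eq. (8) is

$$
(A/T)Y_k''+\kappa\tilde P*Y_k''''+c_1\sqrt T\,\tilde\Lambda*Y_k'''=E'(Y_k)+c_2\sigma_k,
$$

where the rescaled kernels have unchanged integrals and shrinking supports. The identity $\sigma_kY_k'=|Y_k'|$ passes to the weak limit, because $Y_k'$ converges locally uniformly. This proves Eq. (17).

The function $\alpha Y+mY''/12$ has a bounded second derivative and bounded smooth local averages, so it is bounded. Hence $Y''$ and $Y''''$ are bounded. Since $Y$ has limits $Y_\pm$ at $\pm\infty$, interpolation shows that its first three derivatives vanish there. Thus $Y_\pm$ are rest states, with $Y_-\le\beta_0$ and $Y_+\ge\beta$ by the centering. Multiplying Eq. (17) by $Y'$ gives

$$
E(Y_-)-E(Y_+)=c_2\|Y'\|_1.\tag{S2}
$$

In particular $W(Y_+)\le W(Y_-)$, so (H2) forces $Y_+\in I$.

It remains to show that no variation is lost in the limit. We split $\|Y_k'\|_1$ at $s=\pm R$, and let first $k$ and then $R$ tend to infinity. With Eq. (6), this yields

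$$
\begin{aligned}
|Y_--p|+\|Y'\|_1+|q-Y_+|&\le\liminf\|Y_k'\|_1\\
&\le\limsup\|Y_k'\|_1\le[E(p)-E(q)]/c_2 .
\end{aligned}
$$

Using Eq. (S2), we find

$$
\big[E(p)-E(Y_-)-c_2|Y_--p|\big]+\big[E(Y_+)-E(q)-c_2|Y_+-q|\big]\ge0.
$$

By (H1) and (H2), the first bracket is negative unless $Y_-=p$. The second is negative unless $Y_+=q$, because $|E'|<c_2$ inside $I$. Both equalities must therefore hold, and $\|Y_k'\|_1\to\|Y'\|_1$. Together with pointwise convergence, this gives $Y_k'\to Y'$ in $L^1$, and hence $Y_k\to Y$ uniformly.

The lattice samples $Y_k$ at spacing $\sqrt T\sim(m/k)^{1/4}$. Uniform convergence gives the upper bound on the number of transition cells, and the bound on $Y_k'$ gives the lower one. Every sequence has such a subsequence, so both bounds hold for all large $k$. For the same reason, profiles centered as in Section III C satisfy

$$
\int_{|t|>\eta}|v|\,dt\to0\quad\text{for each }\eta>0,\qquad\|v\|_\infty\le CT^{-1/2}.\tag{S3}
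$$

## II. Static configurations and the wall law

Let $y_0\le y_1\le\cdots$ lie in a fixed bounded interval, with steps $e_n=y_{n+1}-y_n$. Suppose that $e_0=O(1/k)$ and that $|k(e_n-e_{n-1})-E'(y_n)|\le c$.

We multiply this inequality by $(e_n+e_{n-1})/2$ and sum. Boundedness of $E'$ first gives $e_n=O(k^{-1/2})$. The sums are then Riemann sums of mesh $O(k^{-1/2})$, so for $i<j$,

$$
\left|\tfrac k2(e_j^2-e_i^2)-E(y_j)+E(y_i)\right|\le c(y_j-y_i)+O(k^{-1/2}).\tag{S4}
$$

This uses only that $E'$ is bounded and Lipschitz.

In a wall, the steps next to the two extrema are $O(1/k)$, so Eq. (S4) applies with $c=c_2$. Take a cell with $0\le y_i\le z$. Comparing it with the first cell at or above $\beta$ gives

$$
\tfrac k2e_i^2\ge Q_-(y_i)-O(k^{-1/2}).
$$

Comparing it with the upper end of the wall, and using that $c_2u-E(u)$ increases on $I_3$, gives

$$
\tfrac k2e_i^2\le Q_+(y_i)+O(k^{-1/2}).
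$$

Negative displacements are treated by symmetry. Finally, $N_z=\int_{-z}^zdu/e(u)+O(1)$, where $e(u)=e_n$ on $[y_n,y_{n+1})$. This proves Eq. (22).

For sharpness, take $c$ slightly below $c_2$. Define $Q_\pm^c$ by Eq. (21), with $c$ in place of $c_2$ and with $\beta,\beta^+$ replaced by the points of $I_3$ at which $E'=-c$ and $E'=c$. Each $Q_\pm^c$ is positive between two symmetric double zeros. The equation $y'=\sqrt{2Q_\pm^c(y)}$ therefore has a monotone solution joining $I_1$ to $I_3$, and $|y''-E'(y)|\le c$.

Set $u_n=y(n/\sqrt k)$. Then $k\Delta u_n$ is a local average of $y''$, so

$$
|k\Delta u_n-E'(u_n)|\le c+O(k^{-1/2})<c_2
$$

for large $k$. This is an exact static wall, with $N_z=\sqrt k\int_{-z}^z(2Q^c_\pm)^{-1/2}du+O(1)$. Letting $c\to c_2$ approaches both coefficients in Eq. (22).

## III. Existence of transition waves

We view a wave as a fixed point of a shifted flow, as in the computations of Ref. [9]. Degree theory was applied to lattice waves on rings in Ref. [18], and truncation with a normalization is classical for continuum fronts [19].

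*Modified potential.* On $[p-b_0,p]$, we have $W\ge W(\beta)+D/2$. We modify $E$ outside $[p-b_0,\bar q]$, keeping $E'$ bounded and Lipschitz. On the left, $E'$ passes to the constant $-2c_2$ over a short interval. On the right, it is nondecreasing and eventually exceeds $c_2$.

If the left interval is short enough, the new potential has three properties:

- It is bounded below.
- $W\ge W(\beta)+D/4$ on $(-\infty,p]$.
- Every rest state $u$ with $E(u)+c_2|u-p|<E(p)$ belongs to $I$.

By Eqs. (6) and (7), any wave leaving $p$ then ends in $I$ and stays in $[p-b_0,\bar q]$. It is therefore a simple wave of the original lattice. The same range bound holds for any wave of the original lattice from $p$ into $I$. We work with the modified potential below.

*Finite problem.* Take cells $1,\dots,2N$, clamp $u_{2N+1}=p$, and apply a constant force $F_0$ to the otherwise free cell $1$. Let $\Phi_T$ evolve this chain for time $T$, delete cell $1$, lower the labels by one, and append a cell at rest at $p$. During the evolution, the energy

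$$
H=\sum_{n=1}^{2N}\left[\tfrac m2\dot u_n^2+E(u_n)+\tfrac k2(u_{n+1}-u_n)^2\right]-F_0u_1
$$

decreases by at least $c_2\sum_n\int|\dot u_n|\,dt$. The relabeling increases it by at most

$$
E(p)-\inf E-\tfrac k2(u_2-u_1)^2-F_0(u_2-u_1)\le E(p)-\inf E+\frac{F_0^2}{2k}=:c_2V_k.
$$

At a fixed point of $\Phi_T$, the trajectories join into a $C^1$ profile $U(t+(2N-n)T)=u_n(t)$ on $[0,2NT]$. It satisfies $U(0)=p$, $U'(0)=0$, and $\|U'\|_1\le V_k$. The equations give $\|U''\|_\infty\le C_k(1+\|U'\|_\infty)$, while $\|U'\|_\infty^2\le2V_k\|U''\|_\infty$. Hence $U$, $U'$, and $U''$ are bounded independently of $N$ and $T$.

Define $\mu=\max_{[0,NT]}(|U-p|+|U'|)$. Choose $0<\delta\le1/k$ so that $(4k+4c_1+\operatorname{Lip}E')\delta<c_2$.

*Slow fixed points.* We claim that, for large $k$ and suitable $F_0$, there is a time $T_{\max}$ independent of $N$ at which all fixed points have $\mu>\delta$.

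Suppose that $\mu\le\delta$ with $T$ large. Some unit time interval has $\sum_n\int|\dot u_n|\le V_k/\lfloor T\rfloor$. Averaging the equations there against a smooth bump gives values $\bar u_n$ with

$$
|k\Delta\bar u_n-E'(\bar u_n)|\le c_2+C_k/T\qquad(2\le n\le2N).
$$

Read these values in the order $\bar u_{N+1},\bar u_N,\dots,\bar u_1$. Each maximal increasing run starts either within $\delta$ of $p$, or at a local minimum, where $W'\ge-C_k/T$. In both cases its first step is $O(1/k)$, and it starts above a fixed level $u_{\min}$.

Choose $F_0=k(\beta-u_{\min})+G+1$. The averaged equation of cell $1$ gives $\bar u_1-\bar u_2\ge\beta-u_{\min}$, and hence $\bar u_1\ge\beta$.

Fix $\beta'\in(\beta_0,\beta)$ with $W(\beta')\le W(\beta)+D/8$, and consider the run that first reaches $\beta'$. Since $W'<0$ on $(\beta_0,\beta']$, its starting value satisfies $y_0\le\beta_0+o(1)$ as $T\to\infty$. Thus $W(y_0)\ge W(\beta)+D/4$. Equation (S4) now gives

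$$
0\le W(\beta')-W(y_0)+O(k^{-1/2})+C_k/T\le-D/8+O(k^{-1/2})+C_k/T.
$$

This fails when first $k$ and then $T$ are large, which proves the claim.

*Continuation and limit.* The map $\Phi_0$ is affine with nilpotent linear part. It has a unique fixed point, of degree $1$, at which $\mu=0$. We use the Leray–Schauder continuation theorem [20]: a continuous family of maps with uniformly bounded fixed points and nonzero degree has a connected set of fixed points that joins the two ends of the parameter interval. Hence $\mu=\delta$ at some fixed point with $0<T_N<T_{\max}$.

By the choice of $\delta$, the force stays below $c_2$ on $[0,(N-1)T_N]$, so $U\equiv p$ there. Therefore $\delta\le\|U''\|_\infty(T_N+T_N^2/2)$, and $T_N$ is bounded away from zero.

We translate by $NT_N$ and let $N\to\infty$. A subsequence converges in $C^1_{\rm loc}$ to a nonconstant solution of Eq. (4) on $\mathbb R$ that equals $p$ for $t\le-T$. Its variation is finite and its acceleration is bounded, so $v\to0$ and $U$ has a limit at $+\infty$. It is the required wave.

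## IV. Proof of the collision law

*Limiting field.* In the variable $\tau\phi'$, the friction in Eq. (18) is monotone. Picard iteration therefore gives a unique solution, with $|\phi'|\le G\tau/(2m)$. Hence $\psi$ is locally Lipschitz. Let

$$
u^0=p+(q_L-p)\mathbf 1_{t>x}+(q_R-p)\mathbf 1_{t>-x}+\psi.
$$

Outside the cone $t>|x|$, the values of $u^0$ are rest states. The boundary of the cone is characteristic and $\psi$ vanishes on it, so it carries no singular source. Consequently,

$$
m(\psi_{tt}-\psi_{xx})=f:=-E'(u^0)-c_2\sigma^0,\qquad\sigma^0\in\operatorname{Sgn}\psi_t.\tag{S5}
$$

Let $\psi_\eta$ and $f_\eta$ be space-time mollifications of radius $\eta<t_0$. On bounded time intervals, $f$ and $\psi_t$ are bounded and depend continuously on $x$ with values in $L^2(dt)$. To see this, approximate their dependence on $\tau$ by continuous functions and use $dt\le d\tau$ at fixed $x$. Thus $f_\eta\to f$ and $\partial_t\psi_\eta\to\psi_t$ in $L^2(dt)$, uniformly in $x$. Also $\psi_\eta\to\psi$ uniformly.

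*Smoothed waves.* The friction force need not be small in the tails of a wave, so we first remove its fastest oscillations. Fix $\theta>0$. For each wave, set $r=(\theta T^2)^{1/3}$ and let a bar denote convolution with $\rho_r$. Equations (S1) and (S3) give

$$
\|v-\bar v\|_\infty\le C\theta,\qquad\|U-\bar U\|_\infty\le CrT^{-1/2}\to0,\qquad\int_{|t|>\eta}|\bar v|\,dt\to0.\tag{S6}
$$

By Eq. (8), $\bar g=J*v$, where

$$
J=A\rho_r'+\kappa T^2P*\rho_r'''+c_1T^2\Lambda*\rho_r''.
$$

We have $\|J\|_1\le C_\theta$ and $\int|tJ|\,dt\le C_\theta r\to0$. Equation (S3) then gives $\int_{|t|>\eta}|\bar g|\,dt\to0$ for every $\eta>0$. Since $|\bar g|\le CG$, we conclude that

$$
\|\bar g\|_2\to0.\tag{S7}
$$

*Error estimate.* Put

$$
u_n^{\rm app}=\bar U_L(t-nT_L)+\bar U_R(t+nT_R)-p+\psi_\eta(x_n,t),\qquad w_n=u_n-u_n^{\rm app}.
$$

With $\mathcal L=m\partial_t^2-k\Delta-c_1\Delta\partial_t$, Eqs. (3), (4), and (S5) give

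$$
\mathcal Lw=-[E'(u)-E'(u^0)]-c_2(\sigma-\sigma^0)+\bar g_L+\bar g_R+(f-\mathcal L\psi_\eta).\tag{S8}
$$

Let $h=\sqrt{m/k}$ and $\chi_n=he^{-|x_n|}$, and define

$$
\mathcal E=\tfrac12\sum_n\chi_n\left[m\dot w_n^2+k(w_{n+1}-w_n)^2+w_n^2\right].
$$

We sum by parts, using $|\chi_{n+1}-\chi_n|\le Ch\chi_n$ and the boundedness of the operator $c_1\Delta$. This gives

$$
\dot{\mathcal E}\le C\mathcal E+\sum_n\chi_n\dot w_n(\mathcal Lw)_n.
$$

By Eq. (S6) and $T_{L,R}/h\to1$, the initial energy satisfies $\limsup_k\mathcal E(-t_0)\le C\theta^2$.

We call a term *negligible* if its norm in $L^2(\chi_n\,dt)$ over $[-t_0,t_1]$ vanishes as first $k\to\infty$ and then $\eta\to0$. The terms $\bar g_{L,R}$ are negligible by Eq. (S7). So is $f-\mathcal L\psi_\eta$, because $\mathcal L\psi_\eta=f_\eta+O(h^2)$ at fixed $\eta$. Moreover,

$$
|E'(u)-E'(u^0)|\le C\left(|w|+|u^{\rm app}-u^0|\right),
$$

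and $u^{\rm app}-u^0$ is negligible by Eqs. (9), (S3), and (S6).

It remains to treat the friction. The strips $|t-nT_L|\le\eta$ and $|t+nT_R|\le\eta$ have weighted measure $O(\eta)$, so the bounded term $\sigma-\sigma^0$ is negligible there. Outside them, we use the monotonicity inequality $(\sigma-\sigma^0)(\dot u-\psi_t)\ge0$, which gives

$$
-(\sigma-\sigma^0)\dot w\le2\left(|\bar v_L|+|\bar v_R|+|\partial_t\psi_\eta-\psi_t|\right).
$$

By Eq. (S6), the weighted integral of the right-hand side outside the strips vanishes in the same limit. Gronwall's inequality now yields

$$
\limsup_{\eta\to0}\ \limsup_{k\to\infty}\ \sup_{[-t_0,t_1]}\mathcal E\le C\theta^2,
$$

with $C$ independent of $\theta$.

The discrete Sobolev inequality $e^{-|x_n|}w_n^2\le C\mathcal E$ turns this into a uniform bound for $|x_n|\le X$. Since $\bar U-U$ and $\psi_\eta-\psi$ tend uniformly to zero, letting $\theta\to0$ proves Eq. (19).
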